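\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\lc}{\lambda_\circ}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Hermite-type eigenvectors of the discrete Fourier transform: sharp error, asymptotics and zero crossings for all indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov constructed an orthonormal eigenbasis $\bphi_0,\dots,\bphi_{N-1}$ of the discrete Fourier transform and proved that its first eight vectors, suitably scaled, converge uniformly to Hermite functions. Kuznetsov and Kwa\'snicki proved convergence for every fixed index. We determine the exact order of the uniform error for all $0\le n\le N-1$. It tends to zero if and only if $(N-n)/N^{11/12}\to\infty$. We also give explicit asymptotic formulas for $\bphi_n$ which cover all growing indices, and we prove Kuznetsov's conjecture that $\bphi_n$ has exactly $n$ zero crossings.
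\end{abstract}

\section{Introduction}

A fractional power of the Fourier transform depends on a choice of eigenbasis. On the real line the accepted choice is the basis of Hermite functions
$$
\psi_n(x):=(-1)^n(\sqrt\pi\,2^n n!)^{-1/2}e^{x^2/2}\frac{\dd^n}{\dd x^n}e^{-x^2},\qquad n\ge0,
$$
whose eigenvalues are $(-\ii)^n$. One would like to have a similar basis for the discrete Fourier transform (DFT)
$$
(\F\ve f)(l):=\frac1{\sqrt N}\sum_{k\in I_N}e^{-2\pi\ii kl/N}f(k),\qquad
l\in I_N:=\{-\lceil N/2\rceil+1,\dots,\lfloor N/2\rfloor\}.
$$
Many eigenbases have been proposed. McClellan and Parks \cite{MP} gave an explicit one, Mehta \cite{Mehta} periodized the Hermite functions, and Dickinson and Steiglitz \cite{DS} and Gr\"unbaum \cite{G82} diagonalized matrices commuting with $\F$.

Building on the work of Kong \cite{Kong}, Kuznetsov \cite{Kuz} constructed an orthonormal eigenbasis $\{\bphi_n\}$ from products of sines. His main theorem says that, with $\epsilon=\sqrt{2\pi/N}$, the error
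\begin{equation}\label{def_E}
\E_N(n):=\max_{k\in I_N}\big|\epsilon^{-1/2}\phi_n(k)-\psi_n(\epsilon k)\big|
\end{equation}
tends to zero for $0\le n\le7$ as $N=4L+1\to\infty$. He conjectured that this holds for every fixed $n$, and also that $\bphi_n$ has exactly $n$ zero crossings. Kuznetsov and Kwa\'snicki \cite{KK} characterized the basis by the minimality of its supports and settled the convergence conjecture. They showed that for fixed $n$ the Euclidean distance from $\bphi_n$ to the sampled Hermite function is $O(N^{-1+a})$ for every $a>0$.

These results concern boundedly many vectors, whereas a discrete fractional Fourier transform uses all $N$ of them. In this paper we treat the whole basis. We find the order of $\E_N(n)$ for every $n$, with matching upper and lower bounds. We describe $\bphi_n$ for large $n$, where it no longer resembles $\psi_n$. We also prove the conjecture on zero crossings, which as far as we know has remained open.

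Our main tool is a tridiagonal matrix introduced by Gr\"unbaum \cite{G81}. Casper and Yakimov \cite{CY} proved that its top eigenvectors span the space of vectors that are both time-limited and band-limited. We show that $\bphi_n$ is a combination of these eigenvectors whose coefficients are positive and, in most of the range, asymptotically geometric. The eigenvectors themselves are studied by the classical Liouville--Green method \cite{Olver}; see Slepian \cite{Slepian} for the related asymptotics of discrete prolate sequences. We need uniformity as $n/N$ approaches $0$ or $1$, so we derive the required estimates here.

Section \ref{sec_results} states the results and Section \ref{sec_proofs} contains the proofs.

\section{Results}\label{sec_results}

Vectors are written in bold and identified with $N$-periodic sequences, and $\|\cdot\|$ is the Euclidean norm. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Put
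$$
\omega:=\epsilon^2=2\pi/N,\qquad m_n:=\lfloor (N+n+2)/4\rfloor .
$$
We use the following description of the basis, from \cite[Theorem 1.3 and the discussion after it]{KK}. For each $N\ge2$ there is an orthonormal basis $\{\bphi_n\}_{0\le n<N}$ of $\mathbb R^N$, unique up to signs, such that
$$
\F\bphi_n=(-\ii)^n\bphi_n,\qquad \phi_n(k)=0\ \text{ for } k\in I_N,\ |k|>m_n,
$$
except that for even $N$ the eigenvalue of $\bphi_{N-1}$ is $(-\ii)^N$. Moreover $\phi_n(m_n)\ne0$. We choose the signs so that $\phi_n(m_n)>0$, which agrees with \cite{Kuz}.

The next theorem is our main result.

\begin{theorem}\label{thm_error}
For all sufficiently large $N$ we have, with absolute implied constants,
$$
\E_N(n)\asymp
\begin{cases}
(n+1)^{7/4}N^{-1}, & 0\le n\le N^{1/2},\\
n^{3/4}N^{-1/2}, & N^{1/2}\le n\le N^{3/5},\\
n^{-1/12}N/(N-n), & N^{3/5}\le n\le N-N^{2/3},\\
N^{1/4}, & N-N^{2/3}\le n\le N-1.
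\end{cases}
$$
\end{theorem}

\begin{corollary}
Let $N\to\infty$ and let $n$ depend on $N$. Then $\E_N(n)\to0$ if and only if $(N-n)/N^{11/12}\to\infty$. For fixed $n$ the exact order of $\E_N(n)$ is $1/N$.
\end{corollary}

\begin{remark}
Recall that $\max|\psi_n|\asymp (n+1)^{-1/12}$. Thus the error is small \emph{relative} to $\max|\psi_n|$ exactly when $n=o(N^{3/5})$. For larger $n$, convergence means only that both terms in \eqref{def_E} are uniformly small.
\end{remark}

This leads us to ask what $\bphi_n$ looks like when $n$ is large. Assume that $2m_n<N$, which excludes only the last two vectors for even $N$; these are given explicitly by \eqref{top} below. Define
\begin{equation}\label{params}
m:=m_n,\quad d:=4m+1-N,\quad \eta:=\frac{\omega(d+1)}4,\quad q:=\tan^2(\eta/2),\quad x_0:=4\arctan q^{1/4}.
\end{equation}
Then $n\le d\le n+3$ and $0<\eta\le\pi/2$. If $\eta<\pi/2$, then for $|x|\le x_0$ we define $\tau(x)\in[0,\pi]$, $\xi(x)\in[0,\pi)$ and $S(x)$ by
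\begin{equation}\label{curve}
\tan\frac x2=\tan\frac{x_0}2\,\cos\tau,\qquad \tan\frac\xi2=\tan\frac{x_0}2\,\sin\tau,\qquad S(x):=\int_x^{x_0}\xi(y)\,\dd y .
\end{equation}

\begin{theorem}\label{thm_shape}
Let $N\to\infty$, and let $n$ depend on $N$ with $2m_n<N$.
\begin{itemize}
\item[(i)] Assume that $n\to\infty$ and $(N-n)/N^{2/3}\to\infty$. With $x=\omega k$, put
$$
\Phi_n(k):=\Big(\frac{2\omega(1-q^2)|\tau'(x)|}{\pi}\Big)^{1/2}
\re\frac{\exp\big(\ii\,[S(x)/\omega-(d-n+\frac12)\tau(x)-\frac\pi4]\big)}{1-qe^{-4\ii\tau(x)}}
$$
if $|x|\le x_0-\omega$, and $\Phi_n(k):=0$ for the other $k\in I_N$. Then $\|\bphi_n-\bPhi_n\|\to0$.
\item[(ii)] Assume that $\pi^2(N-n)^3/(32N^2)\to t\in[0,\infty)$. Let $\mathsf L_j$ be the Laguerre polynomials, with $\mathsf L_{-1}=0$. Put
$$
z(m-j):=(-1)^je^{-t/2}\big(\mathsf L_j(t)-\mathsf L_{j-1}(t)\big),\qquad 0\le j\le m,
$$
and $z(k):=0$ for the other $k\in I_N$. Then
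$$
\Big\|\bphi_n-\frac12\sum_{j=0}^3(\ii^n\F)^j\ve z\Big\|\to0\qquad\text{and}\qquad \phi_n(m)\to\tfrac12e^{-t/2}.
$$
\end{itemize}
\end{theorem}

Every sequence with $n\to\infty$ and $2m_n<N$ has a subsequence to which (i) or (ii) applies. Part (i) is a formula of Plancherel--Rotach type. The phase-space circles of the Hermite functions are replaced by the curves $\tan^2(x/2)+\tan^2(\xi/2)=\text{const}$. In part (ii) a fixed proportion of the mass sits at the two ends of the support.

Our last result is exact. As in \cite{Kuz}, a \emph{zero crossing} of $\ve f$ is a pair $i<j$ in $I_N$ such that $f(i)f(j)<0$ and $f$ vanishes strictly between $i$ and $j$. The following theorem confirms \cite[Conjecture 2]{Kuz}, for all residues of $N$ modulo $4$.

\begin{theorem}\label{thm_zeros}
For all $N\ge2$ and $0\le n\le N-1$ the vector $\bphi_n$ has exactly $n$ zero crossings.
\end{theorem}

\section{Proofs}\label{sec_proofs}

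Throughout, $x=\omega k$, $\nabla f(k)=f(k+1)-f(k)$, and $\ve e_k$ are the standard basis vectors.

Suppose first that $m=m_n=N/2$, so that $n\in\{N-2,N-1\}$. Among the basis vectors with the eigenvalue of $\bphi_n$, only $\bphi_n$ is nonzero at $m$. Hence it is a positive multiple of the projection of $\ve e_m$ onto that eigenspace:
\begin{equation}\label{top}
\phi_n(k)=\text{const}\cdot\big(e_m(k)+(-1)^{n+1+m-k}N^{-1/2}\big).
\end{equation}
Theorems \ref{thm_error} and \ref{thm_zeros} are immediate for these two vectors. From now on $2m<N$, and we use the notation \eqref{params}.

\subsection{A commuting matrix}

Put
$$
\theta:=\omega(m+\tfrac12)=\tfrac\pi2+\eta,\quad \delta:=\pi-\theta,\quad c:=\cos\theta,\quad \gamma:=\cos(\omega/2),\quad b(x):=\cos x-c,
$$
and define the symmetric matrix $J=J_m$ by
$$
(J\ve f)(k):=\tfrac12b(x+\tfrac\omega2)f(k+1)+\tfrac12b(x-\tfrac\omega2)f(k-1)-c\,b(x)f(k).
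$$
Since $b(\pm\theta)=0$, it preserves the vectors supported in $[-m,m]$. On these it is a Jacobi matrix with positive off-diagonal entries. Let $\lambda_0>\dots>\lambda_{2m}$ be the eigenvalues of this restriction, and let $\ve g_l$ be the unit eigenvectors with $g_l(m)>0$. By classical oscillation theory \cite[Chapter II]{GK}, $\ve g_l$ has exactly $l$ zero crossings, and hence parity $(-1)^l$. Moreover, all maximal minors of the matrix with columns $\ve g_0,\dots,\ve g_l$ have the same sign.

Let $V_m$ be the space of vectors $\ve f$ such that both $\ve f$ and $\F\ve f$ are supported in $[-m,m]$. We need the following part of the Spectral Theorem of \cite{CY}, where the matrix is $2(J-c^2)$. The matrix $J$ commutes with $\F$, and
\begin{equation}\label{CY}
V_m=\operatorname{span}\{\ve g_0,\dots,\ve g_d\},\qquad \lambda_{d+1}\le\lambda_*\le\lambda_d,\qquad \lambda_*=\lambda_*(m):=\gamma+2c+c^2 .
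\end{equation}
(The inequality for $\lambda_{d+1}$ is void if $d=2m$, and $V_{m-1}=\{0\}$ if $d<4$.) By comparing dimensions, $V_m$ is also spanned by the $\bphi_l$ with $l\le d$, and $V_{m-1}$ by those with $l\le d-4$. In particular $\bphi_n\perp V_{m-1}$.

\begin{lemma}\label{lem_expansion}
We have $\F\ve g_l=(-\ii)^l\ve g_l$ for $l\le d$, and
\begin{equation}\label{expansion}
\bphi_n=\sum_{0\le j\le n/4}a_j\,\ve g_{n-4j},\qquad a_j=\frac{g_{n-4j}(m)}{\phi_n(m)}>0 .
\end{equation}
\end{lemma}

\begin{proof}
We deform to small bandwidth, as is done for prolate functions in \cite{SP}. For $0<t\le\omega$ let $J(t)$ and $c_t$ be $J$ and $c$ with $\omega$ replaced by $t$, and let $K(t)=(e^{-\ii tkk'})_{|k|,|k'|\le m}$. The $(k,k')$ entry of $J(t)K(t)$ is $e^{-\ii tkk'}$ times
$$
\cos\tfrac t2\cos tk\cos tk'+\ii\sin\tfrac t2\sin tk\sin tk'-c_t(\cos tk+\cos tk')+c_t^2 .
$$
This is symmetric in $k,k'$, so the two matrices commute, and $K(t)\ve g_l(t)=\zeta_l(t)\ve g_l(t)$. The continuous function $\ii^l\zeta_l(t)$ is real by parity. It never vanishes, because $\det K(t)$ is a nonzero multiple of a Vandermonde determinant with distinct nodes.

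As $t\to0$, each minor of $K(t)$ of order $l+1$ is asymptotic to a positive multiple of $(-\ii t)^{l(l+1)/2}$. The multiple is a product of two Vandermonde determinants divided by $0!\,1!\cdots l!$. Expand $\zeta_0\cdots\zeta_l=\det(\langle K\ve g_i,\ve g_j\rangle)_{i,j\le l}$ by the Cauchy--Binet formula, and use the common sign of the minors of $(\ve g_0,\dots,\ve g_l)$. This gives $\prod_{j\le l}\ii^j\zeta_j(t)>0$ for small $t$ and every $l$. Hence $\ii^l\zeta_l(\omega)>0$. For $l\le d$ we have $\F\ve g_l=N^{-1/2}\zeta_l(\omega)\ve g_l$, and the first claim follows because $\F$ is unitary.

Consequently $\{\ve g_{n-4j}\}_{j\ge0}$ and $\{\bphi_{n-4j}\}_{j\ge0}$ are orthonormal bases of the same space. In the second basis only $\bphi_n$ is nonzero at $m$. Therefore $g_{n-4j}(m)=\langle\ve g_{n-4j},\bphi_n\rangle\phi_n(m)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_zeros}]
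Let $r$ be the number of zero crossings of $\bphi_n$. Let $k_*=0$ if $n$ is even and $k_*=1$ if $n$ is odd. For $l\equiv n\pmod 2$ the recurrence and parity show that $g_l(k_*)\ne0$, and $\ve g_l$ has $\lfloor l/2\rfloor$ crossings in $[k_*,m]$. So $g_l(k_*)$ has sign $(-1)^{\lfloor l/2\rfloor}$. By \eqref{expansion}, $\phi_n(k_*)$ is nonzero with sign $(-1)^{\lfloor n/2\rfloor}$. Since $\phi_n(m)>0$, parity gives $r\equiv n\pmod4$. It remains to show that $d-3\le r\le d$.

The vector $\bphi_n$ samples a real trigonometric polynomial in $x$ of degree at most $m$. This polynomial has $N-2m-1$ zeros at the sites $|k|>m$, so $r\le2m-(N-2m-1)=d$.

Suppose that $r\le d-4$; then $m\ge2$. Choose points $y_1,\dots,y_r\notin\omega\mathbb Z$, one inside each crossing, and put $y_i=\pi$ for $r<i\le d-4$. The function
$$
f(k)=\prod_{j=m}^{N-m}\sin\frac{\omega j-x}2\ \prod_{i=1}^{d-4}\sin\frac{x-y_i}2
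$$
is a trigonometric polynomial of degree $m-1$ that vanishes at the sites $|k|\ge m$. Thus $\ve f\in V_{m-1}$. But $f(k)\phi_n(k)$ does not change sign and is nonzero at $k_*$. This contradicts $\bphi_n\perp V_{m-1}$.
\end{proof}

\subsection{The eigenvectors of $J$}

In the rest of the paper we work along a sequence of pairs $(N,n)$ with $N\to\infty$, and we pass to subsequences freely. Implied constants may depend on the sequence. This suffices for Theorem \ref{thm_error}: if it failed, the ratio of its two sides would tend to $0$ or $\infty$ along some sequence. The letters $K$, $H$, $\sigma$ denote fixed parameters. The $o(\cdot)$ terms may depend on them, but the implied constants do not unless we say so.

In this subsection $\delta>0$. Put $\lc:=(1+c)^2=\lambda_*+O(\omega^2)$. From \eqref{params} we get $\cos(x_0/2)=\cot(\theta/2)$, that is, $(1-c)b(x_0)=\lc$. Define
$$
\Lambda:=\frac{x_0^2\delta^3}\omega,\quad L:=\Big(\frac{b(x_0)}{2\omega(1-c)\sin x_0}\Big)^{1/3},\quad M:=\Big(\frac{\omega L}{\delta^3}\Big)^{1/2},\quad u:=x_0-x,\quad s:=\frac u{\omega L}.
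$$
Here $x_0$ is the turning point and $L$ is the width, in sites, of the Airy layer around it. We have $x_0^2\asymp\eta$, $\pi-x_0\asymp\delta$, $1-q\asymp\delta$, $1+c\asymp\delta^2$ and $b(x_0)\asymp\delta^4$. Hence
\begin{equation}\label{scales}
\Lambda\asymp(n+1)\delta^3,\qquad x_0L\asymp\Lambda^{1/3},\qquad \omega L^2\asymp\delta^3\Lambda^{-1/3},\qquad M\asymp\frac{\epsilon^{1/2}}{(n+1)^{1/12}\,\delta}.
\end{equation}
The hypothesis of Theorem \ref{thm_shape}(i) is equivalent to $\Lambda\to\infty$. It implies that $L\to\infty$ and $\omega=o(\delta^3)$.

For $\ve f$ supported in $[-m,m]$ we have
\begin{gather}
((\lambda-J)\ve f)(k)=-\tfrac12\big[b(x+\tfrac\omega2)\nabla f(k)-b(x-\tfrac\omega2)\nabla f(k-1)\big]+P_\lambda(x)f(k),\label{SL}\\
\langle(\lambda-J)\ve f,\ve f\rangle=\tfrac12\sum_{k=-m}^{m-1} b(x+\tfrac\omega2)|\nabla f(k)|^2+\sum_{k=-m}^m P_\lambda(x)|f(k)|^2,\label{energy}
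\end{gather}
where
$$
P_\lambda(x):=\lambda-\lc+(1-c)(\cos x_0-\cos x)+(1-\gamma)\cos x .
$$

Assume now that $\Lambda\to\infty$ and $|\lambda-\lc|\le K\omega\delta$. All estimates below are uniform in such $\lambda$. By \eqref{scales}, for bounded $s$,
\begin{equation}\label{local}
b(x)=b(x_0)(1+o(1)),\qquad P_\lambda(x)=-\frac{b(x_0)}{2L^2}\,(s+o(1)).
\end{equation}
Put $p_1:=(1-c)b-\lambda$ and $p_2:=(1+c)b+\lambda$. The zero $x_\lambda\in(0,\pi)$ of $p_1$ satisfies $x_\lambda-x_0=O(K\omega/x_0)=o(\omega L)$. For $|x|<x_\lambda$ define
$$
\xi_\lambda:=2\arctan\sqrt{p_1/p_2},\qquad v_\lambda:=\sqrt{p_1p_2},\qquad S_\lambda(x):=\int_x^{x_\lambda}\xi_\lambda(y)\,\dd y .
$$
Then $b\cos\xi_\lambda=cb+\lambda$, $b\sin\xi_\lambda=v_\lambda$ and $\partial_\lambda\xi_\lambda=-1/v_\lambda$. For $\lambda=\lc$ we drop the subscript. In that case $p_2=(1+c)(1+\cos x)$, the functions $\xi$ and $S$ are those of \eqref{curve}, and
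\begin{equation}\label{area}
|\tau'|=\frac{1+c}v,\qquad S(0)=2\pi\eta=\frac\pi2\,\omega(d+1).
\end{equation}
The first formula follows by differentiating \eqref{curve}. For the second, put $R=\tan(x_0/2)$, so that $1+R^2=\tan^2(\theta/2)$, and use polar coordinates for $(\tan\frac x2,\tan\frac\xi2)$:
$$
S(0)=\int_0^R\!\!\int_0^{\pi/2}\frac{4r\,\dd\tau\,\dd r}{(1+r^2\cos^2\tau)(1+r^2\sin^2\tau)}=\int_0^R\frac{4\pi r\,\dd r}{(2+r^2)\sqrt{1+r^2}}=2\pi\eta .
$$

On the range $x\ge-\omega$, $s\ge1/10$ we have $p_1\asymp x_0(\delta+u)u$ and $p_2\asymp\delta^2(\delta+u)^2$. Since either $x_0\asymp1$ or $\delta\asymp1$, this gives
\begin{equation}\label{vbounds}
v_\lambda\gtrsim\delta^{5/2}(x_0u)^{1/2}\asymp\frac{\delta^4s^{1/2}}L,\qquad \frac1{\sin\xi_\lambda}\lesssim\frac L{s^{1/2}}+\frac{s^{1/2}}L .
\end{equation}
On the same range $v_\lambda=v(1+o(1))$, and $|p_1^{(j)}|\lesssim p_1/u^j$ for $j=1,2$. The functions $b$ and $p_2$ are affine functions of $p_1$ with positive coefficients, so they obey the same derivative bounds, and hence so does $v_\lambda$. From $\xi_\lambda'=\frac12(\log(p_1/p_2))'\sin\xi_\lambda$ we also obtain
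\begin{equation}\label{xider}
|\xi_\lambda^{(j)}|\lesssim u^{-j}\sin\xi_\lambda,\qquad j=1,2 .
\end{equation}
Finally, set
$$
Z(k):=v_\lambda(x)^{-1/2}e^{\ii(S_\lambda(x)/\omega-\pi/4)},\qquad \rho_k:=\frac{\omega^2}{u^2\sin\xi_\lambda(x)} .
$$
By \eqref{vbounds}, $\rho_k=o(1)$ uniformly on this range, and
\begin{equation}\label{rho}
\frac\omega{u\sin\xi_\lambda}\lesssim s^{-3/2}+L^{-2}s^{-1/2},\qquad \sum_{k\ge0,\ s\ge\sigma}\rho_k\lesssim\sigma^{-3/2}+L^{-2}\quad(\sigma\ge\tfrac18).
\end{equation}

\begin{lemma}\label{lem_LG}
Let $\ve f$ be real. For $k\ge-1$ with $s\ge1/8$ there is a unique $w_k\in\mathbb C$ such that $f(j)=\re(w_kZ(j))$ for $j=k,k+1$. If $k\ge0$, then
$$
|w_k-w_{k-1}|\lesssim|Z(k)|\,|((J-\lambda)\ve f)(k)|+\rho_k|w_{k-1}| .
$$
\end{lemma}

\begin{proof}
The derivative bounds give $D_k:=b(x+\frac\omega2)\im\big(Z(k)\overline{Z(k+1)}\big)=1+O(\omega/u)$, so $w_k$ exists and is unique. By Taylor's formula,
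$$
b(x\pm\tfrac\omega2)Z(k\pm1)=b(x)Z(k)\exp\Big(\mp\ii\xi_\lambda\mp\frac\omega2\xi_\lambda'\cot\xi_\lambda-\frac{\ii\omega}2\xi_\lambda'+O(\omega^2/u^2)\Big).
$$
The terms containing $\xi_\lambda'$ are $O(\omega/u)$, and their first-order contributions cancel when the two expressions are added. Since $b\cos\xi_\lambda=cb+\lambda$, we get $|Z(k)|\,|(J-\lambda)Z(k)|\lesssim\rho_k$.

Both $w_k$ and $w_{k-1}$ represent $f(k)$, so $w_k-w_{k-1}=\ii t\overline{Z(k)}$ with $t$ real. Then
$$
((J-\lambda)\ve f)(k)=\re\big(w_{k-1}(J-\lambda)Z(k)\big)+tD_k/2,
$$
and the estimate follows.
\end{proof}

The next lemma is modelled on the bounds for approximate eigenfunctions of the Hermite operator in \cite{KT}.

\begin{lemma}\label{lem_sup}
Assume that $\Lambda\to\infty$ or that $n$ is bounded. For real $\ve f$ supported in $[-m,m]$,
$$
\max_k|f(k)|\lesssim M\big(\|\ve f\|+(\omega\delta)^{-1}\|(J-\lc)\ve f\|\big).
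$$
\end{lemma}

\begin{proof}
Normalize the bracket to be $1$, take $\lambda=\lc$, and write $P=P_{\lc}$. By symmetry it suffices to consider $k\ge0$. For $\ve h$ supported in $[-m,m]$ put
$$
\mathcal N(\ve h):=\sum b(x+\tfrac\omega2)|\nabla h(k)|^2+\sum\big(\delta^4L^{-2}+\max(P,0)\big)h(k)^2 .
$$
Then $h(k)^2\lesssim L\delta^{-4}\mathcal N(\ve h)$. Indeed, if $b(x)<b(x_0)/2$, then $P(x)\gtrsim\delta^4$. Otherwise $k$ lies in a block of $\lceil L\rceil$ consecutive sites on which $b\ge b(x_0)/2$, and on that block $h(k)^2\lesssim L^{-1}\sum h^2+L\sum|\nabla h|^2$. Thus
\begin{equation}\label{sob}
\mathcal N(\ve h)\lesssim\omega\delta\quad\Longrightarrow\quad\max|h|\lesssim M .
\end{equation}
If $n$ is bounded, then $\delta\asymp1$, $L^{-2}\asymp\omega$ and $P\ge-O(\omega)$. So \eqref{energy} gives $\mathcal N(\ve f)\lesssim\omega$, and we are done. Let $\Lambda\to\infty$.

\emph{Step 1: one good site.} The zone $x_0\delta^3/8\le u\le x_0\delta^3/4$ contains $\asymp\Lambda/x_0$ sites. In it $\xi\asymp\sin\xi\asymp x_0$, $v\asymp\delta^4x_0$ and $\omega/u=o(x_0)$. Hence
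$$
|w_k|^2\lesssim\delta^4x_0\big(f(k)^2+x_0^{-2}|\nabla f(k)|^2\big)
$$
there. The sum of $|\nabla f|^2$ over the zone is $O(x_0^2)$. This is trivial if $x_0\ge1$. If $x_0<1$ it follows from \eqref{energy}, since then $b\asymp1$ in the zone and $P\ge-O(x_0^2)$ everywhere. So some site of the zone has $|w_k|^2\lesssim\delta^4x_0^2/\Lambda=\omega\delta$.

\emph{Step 2: the sites with $s\ge1/8$.} By \eqref{vbounds}, the sum of $|Z|^2$ between such a site and the good site is $\lesssim\omega^{-1}\delta^{-5/2}\big((u/x_0)^{1/2}+\delta^{3/2}\big)$. Lemma \ref{lem_LG}, \eqref{rho} and the inequalities of Gronwall and Cauchy--Schwarz give $|w_k|^2\lesssim\omega\delta+\omega(u/(x_0\delta))^{1/2}$. Therefore
$$
f(k)^2\le\frac{|w_k|^2}v\lesssim\frac{\omega L}{\delta^3}+\frac\omega{x_0\delta^3}\lesssim M^2 .
$$

\emph{Step 3: the remaining sites.} Let $\chi$ equal $1$ for $s\le1/4$ and $0$ for $s\ge1/2$, and be linear in between. Put $h=\chi f$. By Step 2,
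$$
\langle(\lc-J)\ve h,\ve h\rangle=\langle(\lc-J)\ve f,\chi^2\ve f\rangle+\tfrac12\sum b(x+\tfrac\omega2)|\nabla\chi|^2f(k)f(k+1)\lesssim\omega\delta+\frac{\delta^4M^2}L\lesssim\omega\delta .
$$
For $s\le-1/4$ we have $P\gtrsim\delta^4L^{-2}$. On the strip $-1/4\le s\le1/2$ we have $P\ge-(\frac14+o(1))b(x_0)L^{-2}$ by \eqref{local}. Since $h$ vanishes beyond one end of the strip, $\sum h^2\le(\frac9{16}+o(1))L^2\sum|\nabla h|^2$ there. As $\frac9{64}<\frac12$, \eqref{energy} yields $\mathcal N(\ve h)\lesssim\langle(\lc-J)\ve h,\ve h\rangle\lesssim\omega\delta$. Now apply \eqref{sob}.
\end{proof}

Put $A(x):=(2\omega|\tau'(x)|/\pi)^{1/2}$. For $\lambda=\lc$ the first bound in \eqref{vbounds} holds for all $s>0$. Together with \eqref{area} and \eqref{scales}, it shows that for fixed $\sigma$
\begin{equation}\label{layer}
\max_{0\le s\le\sigma}\tau=o(\delta),\qquad\sum_{1/L\le s\le\sigma}A(x)^2=o(\delta).
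\end{equation}

\begin{lemma}\label{lem_avg}
Let $\Lambda\to\infty$. Let $a$ be a function on $[0,\pi/2]$, depending on $N$, with $a$ and $\delta a'$ uniformly bounded. For an interval $I\subset[0,\pi/2]$, let $\sum_I$ denote the sum over $k\ge0$ with $s\ge1$ and $\tau(x)\in I$. Then, uniformly in $I$,
$$
\sum\nolimits_IA^2a(\tau)=\frac2\pi\int_Ia(\tau)\,\dd\tau+o(\delta+|I|),\qquad \sum\nolimits_IA^2a(\tau)e^{2\ii S_\lambda/\omega}=o(\delta+|I|).
$$
\end{lemma}

\begin{proof}
Fix a large $H$. By \eqref{layer} we may discard the sites with $s\le H^2$. Split the others into blocks of $\asymp H/\sin\xi_\lambda$ consecutive sites. By \eqref{rho} and the derivative bounds, $A^2$ and $\sin\xi_\lambda$ vary by a factor $1+O(1/H)$ on a block. The variation of $\tau$ on a block is
$$
\lesssim\frac{H\omega(1+c)}{v_\lambda\sin\xi_\lambda}=\frac{H\omega(1+c)}2\Big(\frac1{p_1}+\frac1{p_2}\Big)\lesssim\frac{H\omega L^2}{\delta^2}=o(\delta).
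$$
So $a$ varies by $o(1)$ on a block, and incomplete blocks contribute $o(\delta)$. The first sum is therefore a Riemann sum for the integral, with error $O((\delta+|I|)/H)$. Since $\xi_\lambda$ is monotone for $x\ge0$, the Kusmin--Landau inequality \cite[Theorem 2.1]{GrK} bounds the sum of $e^{2\ii S_\lambda/\omega}$ over a block by $O(1/\sin\xi_\lambda)$. Hence the second sum is $O((\delta+|I|)/H)$. Let $H\to\infty$.
\end{proof}

Write $\nu_l:=d-l+\frac12$, $\hat\tau:=\min(\tau,\frac\pi2-\tau)$ and $k_0:=\lceil x_0/\omega\rceil$.

\begin{lemma}\label{lem_eig}
Let $\Lambda\to\infty$. Uniformly in $|d-l|\le K/\delta$:
\begin{itemize}
\item[(a)] $\lambda_l-\lc=\omega(1+c)\nu_l(1+o(1))$.
\item[(b)] For $k\ge0$ with $s\ge1$ we have $|g_l(k)|\lesssim A(x)$. If also $\hat\tau\le K\delta$, then
$$
g_l(k)=A(x)\big[\cos\big(S(x)/\omega-\nu_l\tau(x)-\pi/4\big)+O(s^{-3/2})+o(1)\big].
$$
\item[(c)] $\sum_{s\le\sigma}g_l(k)^2=o(\delta)$ for fixed $\sigma$, and $g_l(k_0)\asymp\delta^{1/2}M$.
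\end{itemize}
Moreover $g_l(k_0)>0$ for all $l\le d$.
\end{lemma}

\begin{proof}
Consider $|\lambda-\lc|\le K'\omega\delta$, with $K'$ large compared with $K$. Let $Q$ solve $(J-\lambda)Q(k)=0$ for $-m<k\le m$, with $Q(m)>0$. Since $b(\theta)=0$, induction downward from $k=m$ in \eqref{SL} shows that
\begin{equation}\label{positive}
\text{$Q$ is positive and decreasing on any interval $[k_1,m]$ on which $P_\lambda>0$.}
\end{equation}
This applies in particular to $s\le-1$.

\emph{The turning point.} By \eqref{local}, equation \eqref{SL} is a consistent one-step scheme, with step $1/L$, for the differential equation $Q_{ss}+sQ=0$. The unknowns of the scheme are $Q$ and $Lb(x+\frac\omega2)\nabla Q/b(x_0)$. Normalize this pair to have unit length at $k_0$. Every subsequential limit is a nonzero solution which, by \eqref{positive}, is nonnegative and bounded for $s\le-1$. It is therefore a positive multiple of $\Ai(-s)$. After multiplying $Q$ by a positive constant we have, locally uniformly in $s$,
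\begin{equation}\label{airy}
\big(Q,\ L\nabla Q\big)=\big(\pi L/b(x_0)\big)^{1/2}\big(\Ai(-s)+o(1),\ \Ai'(-s)+o(1)\big).
\end{equation}
On compact subsets of $s>0$ we have $v_\lambda\sim b(x_0)s^{1/2}/L$, $\xi_\lambda\sim s^{1/2}/L$ and $S_\lambda/\omega\to\frac23s^{3/2}$. The standard asymptotics of $\Ai$ and $\Ai'$ now show that the coefficients of $Q$ in Lemma \ref{lem_LG} satisfy $w_k=1+O(s^{-3/2})+o(1)$ for $1\le s\le\sigma$. By Lemma \ref{lem_LG} and \eqref{rho}, they change by $O(\sigma^{-3/2})+o(1)$ on $s\ge\sigma$. Since $\sigma$ is arbitrary,
\begin{equation}\label{w}
w_k=1+O(s^{-3/2})+o(1)\qquad\text{for all }k\ge-1\text{ with }s\ge1 .
\end{equation}

\emph{The eigenvalues.} Put $\Theta(\lambda):=S_\lambda(0)/\omega-\pi/4$. By \eqref{rho}, $|w_0-w_{-1}|\lesssim\rho_0=o(\sin\xi_\lambda(0))$. So \eqref{w} and \eqref{xider} give
$$
Q(0)=\frac{\cos\Theta+o(1)}{v_\lambda(0)^{1/2}},\qquad Q(1)-Q(-1)=\frac{2\sin\xi_\lambda(0)}{v_\lambda(0)^{1/2}}\,(\sin\Theta+o(1)).
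$$
The first quantity vanishes exactly at the eigenvalues with odd eigenvectors, and the second at those with even eigenvectors. Next, for $x\ge0$ with $s\ge1$,
\begin{equation}\label{time}
\int_x^{x_\lambda}\frac{1+c}{v_\lambda}\,\dd y=\tau(x)(1+o(1))+o(\delta),\qquad\int_0^x\frac{1+c}{v_\lambda}\,\dd y=\big(\tfrac\pi2-\tau(x)\big)(1+o(1)).
\end{equation}
Here we used $v_\lambda\sim v$ for $s\ge1$. The part $s\le1$ contributes $o(\delta)$ as in \eqref{layer}, because $v_\lambda(y)\gtrsim\delta^{5/2}(x_0(x_\lambda-y))^{1/2}$. Hence, by \eqref{area},
$$
\Theta'(\lambda)=-\frac{\pi+o(1)}{2\omega(1+c)},\qquad\Theta(\lambda_*)=\Theta(\lc)+o(1)=\frac\pi2\big(d+\tfrac12\big)+o(1).
$$
At every eigenvalue in our window, $\Theta$ is within $o(1)$ of some $j\pi/2$, and the eigenvector has parity $(-1)^j$. By the intermediate value theorem each $j$ away from the ends of the window occurs. It occurs only once, since consecutive eigenvectors have opposite parities. Now \eqref{CY} fixes the numbering:
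\begin{equation}\label{BS}
\Theta(\lambda_l)=l\pi/2+o(1).
\end{equation}
This proves (a). In particular $\lambda_d-\lc\gtrsim\omega\delta^2$, which is much larger than $\omega^2$. So $P_{\lambda_l}>0$ on $x\ge x_0$ for every $l\le d$, and \eqref{positive} gives the last assertion of the lemma.

\emph{The normalization.} Let $\lambda=\lambda_l$. Multiply \eqref{SL} by $Q$ and sum over $s\le-1$. By \eqref{airy} the boundary term is $O(1)$, so $\sum_{s\le-1}P_\lambda Q^2\lesssim1$. Together with \eqref{airy} this gives
$$
\sum_{s\le\sigma}Q^2=O_\sigma(L^2/\delta^4)=o\big(1/(\omega\delta)\big).
$$
By \eqref{w}, Lemma \ref{lem_avg} and parity, it follows that $\|Q\|^2\sim\pi/(2\omega(1+c))$. This proves (c). It also proves (b), but with the phase $S_{\lambda_l}/\omega$ in place of $S/\omega-\nu_l\tau$.

\emph{The phase.} If $\tau\le K\delta$, integrate $\partial_\lambda S_\lambda(x)=-\int_x^{x_\lambda}\dd y/v_\lambda$ from $\lc$ to $\lambda_l$. By (a) and the first formula in \eqref{time}, $S_{\lambda_l}(x)-S(x)=-\omega\nu_l\tau+o(\omega)$. If $\frac\pi2-\tau\le K\delta$, start instead from $S_{\lambda_l}(0)-S(0)=-\omega\nu_l\pi/2+o(\omega)$, which is \eqref{BS}. The second formula in \eqref{time} then gives the same conclusion.
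\end{proof}

\subsection{The shape of $\bphi_n$}

We now find the coefficients in \eqref{expansion}, setting $a_j=0$ for $j>n/4$.

\begin{lemma}\label{lem_weights}
\begin{itemize}
\item[(a)] If $\eta\to0$ and $\lambda_n-\lambda_*\le(\frac72+o(1))\omega$, then $\|\bphi_n-\ve g_n\|\lesssim\eta$ and $\|(J-\lambda_n)\bphi_n\|\lesssim\omega\eta$.
\item[(b)] If $\Lambda\to\infty$, then $\sum_{j\ge0}\big(a_j-\sqrt{1-q^2}\,q^j\big)^2\to0$ and $\|(J-\lc)\bphi_n\|\lesssim\omega\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(G\ve f)(k):=\frac12(f(k+1)+f(k-1))+(2+\cos x)f(k)$, so that $0\le G\le4$. Let $\kappa:=\cos(\theta-\omega)-\cos\theta\asymp\omega\delta$. The definitions give
\begin{equation}\label{shift}
J_m-\lambda_*(m)=J_{m-1}-\lambda_*(m-1)+\kappa G .
\end{equation}
Since $J_{m-1}$ preserves $V_{m-1}$, it follows that
\begin{equation}\label{offdiag}
\langle J\bphi_n,\ve f\rangle=-\kappa\langle(4-G)\bphi_n,\ve f\rangle,\qquad\ve f\in V_{m-1}.
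\end{equation}
Put $\lambda':=\langle J\bphi_n,\bphi_n\rangle$. As $J$ preserves $V_m$ and commutes with $\F$, the vector $(J-\lambda')\bphi_n$ lies in $V_{m-1}$. Hence $\|(J-\lambda')\bphi_n\|\le4\kappa$.

(a) Let $\ve f\in V_m$. By \eqref{CY} and \eqref{energy}, $\sum P_{\lambda_*}|f|^2\le0$, and so $\sum(1-\cos x)|f|^2\lesssim\eta\|\ve f\|^2$. Adding the same inequality for $\F\ve f$ gives $\langle(4-G)\ve f,\ve f\rangle\lesssim\eta\|\ve f\|^2$. By \eqref{offdiag} and the Cauchy--Schwarz inequality for $4-G$,
\begin{equation}\label{var}
\|(J-\lambda')\bphi_n\|\lesssim\omega\eta .
\end{equation}
Since $\kappa\sim\omega$, \eqref{shift} and \eqref{CY} for $m-1$ give $\langle(J-\lambda_*)\ve f,\ve f\rangle\ge(4-o(1))\omega\|\ve f\|^2$ on $V_{m-1}$. Take $\ve f=\ve g_n-a_0\bphi_n\in V_{m-1}$. Then
$$
(\tfrac12-o(1))\,\omega\|\ve f\|^2\le\langle(J-\lambda_n)\ve f,\ve f\rangle=-a_0\langle J\bphi_n,\ve f\rangle\lesssim\omega\eta\|\ve f\| .
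$$
Thus $\|\ve f\|\lesssim\eta$, and $\|\bphi_n-\ve g_n\|\lesssim\eta$ because $a_0>0$. Pairing \eqref{var} with $\ve g_n$ gives $\lambda'-\lambda_n=O(\omega\eta)$, which completes (a).

(b) If $\eta\to0$, then $q\to0$, and the claim follows from (a) and Lemma \ref{lem_eig}(a). So assume that $\eta\gtrsim1$, which gives $q\gtrsim1$ and $R\asymp1/\delta$. Put $h(k):=(1+\cos x)g_{n+4}(k)$. Multiplication by $1+\cos x$ maps $V_{m-1}$ into $V_m$, and $\ve g_{n+4}\perp V_m$. Hence $\ve h\perp V_{m-1}$, and
$$
\langle\ve h,\ve g_{n-4j}\rangle=a_j\langle\ve h,\bphi_n\rangle,\qquad 0\le j\le n/4 .
$$
By \eqref{curve}, $1+\cos x$ is a Poisson kernel in the variable $\tau$:
$$
1+\cos x=W(\tau):=\frac2{1+R^2\cos^2\tau}=2\cot\frac\theta2\,\sum_{j\in\mathbb Z}(-\sqrt q)^{|j|}e^{2\ii j\tau}.
$$
We have $|W'|\lesssim1/\delta$, $\int_0^{\pi/2}W\lesssim\delta$ and $\int_{\hat\tau>K\delta}W\lesssim\delta/K$. Lemmas \ref{lem_avg} and \ref{lem_eig} therefore give $\|\ve h\|^2\lesssim\delta$. Since $K$ may be taken arbitrarily large in those lemmas, they also give, uniformly for bounded $j\delta$,
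$$
\langle\ve h,\ve g_{n-4j}\rangle=\frac2\pi\int_0^{\pi/2}W(\tau)\cos(4(j+1)\tau)\,\dd\tau+o(\delta)=2\cot\frac\theta2\;q^{j+1}(1+o(1)).
$$
Thus $a_j=a_0q^j(1+o(1))$ for $j\le K/\delta$, and $a_0\gtrsim\delta/\|\ve h\|\gtrsim\delta^{1/2}$. In particular $\sum_{j\le1/\delta}a_j^2\gtrsim1$.

Now $\sum a_j^2(\lambda_{n-4j}-\lambda')^2\le16\kappa^2$, so Lemma \ref{lem_eig}(a) forces $|\lambda'-\lc|\lesssim\omega\delta$. This gives $\|(J-\lc)\bphi_n\|\lesssim\omega\delta$. For $j>K/\delta$ we have $\lambda_{n-4j}-\lc\gtrsim K\omega\delta$, whence $\sum_{j>K/\delta}a_j^2\lesssim K^{-2}$. Since $\sum a_j^2=1$, letting $K\to\infty$ proves (b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_shape}]
(i) We have $S(-x)=\pi\omega(d+1)-S(x)$ and $\tau(-x)=\pi-\tau(x)$, so $\bPhi_n$ has parity $(-1)^n$. Let $\mathcal Z$ consist of the sites $k\ge0$ with $s\ge1$ and $\hat\tau\le K\delta$, together with their reflections. Note that $|1-qe^{-4\ii\tau}|\gtrsim\delta+\hat\tau$. Lemma \ref{lem_avg}, applied to intervals of length $\asymp\delta$, and \eqref{layer} give
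$$
\sum_{k\notin\mathcal Z}\Phi_n(k)^2\lesssim\frac1K+o(1),\qquad
\sum_{k\in\mathcal Z}\Phi_n(k)^2=\frac2\pi\int_{\hat\tau\le K\delta}\frac{(1-q^2)\,\dd\tau}{|1-qe^{-4\ii\tau}|^2}+o(1)=1+O\Big(\frac1K\Big)+o(1).
$$
Put $\ve f:=\sqrt{1-q^2}\sum_{j\le K/\delta}q^j\ve g_{n-4j}$. By Lemma \ref{lem_weights}(b), $\|\bphi_n-\ve f\|\le q^{K/\delta}+o(1)$, and $q^{K/\delta}$ is exponentially small in $K$. Summing the geometric series in Lemma \ref{lem_eig}(b) gives, for $k\ge0$ in $\mathcal Z$,
$$
|f(k)-\Phi_n(k)|\lesssim\delta^{-1/2}A(x)\big(q^{K/\delta}+s^{-3/2}+o(1)\big).
$$
By Lemma \ref{lem_avg} and \eqref{layer}, the norm of $\bphi_n-\bPhi_n$ on $\mathcal Z$ is therefore $\lesssim K^{1/2}q^{K/\delta}+o(1)$. As $\|\bphi_n\|=1$, the squared norm of $\bphi_n$ off $\mathcal Z$ is $O(1/K)+o(1)$. Let $K\to\infty$.

(ii) Since $\delta=\omega(N-d-1)/4$, the hypothesis says that $\delta^3/(2\omega)\to t$. Let $\ve p$ be the orthogonal projection of $\ve e_m$ onto $V_m$. We claim that
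\begin{equation}\label{proj}
\|\ve p-e^{-t/2}\ve z\|\to0 .
\end{equation}
If $\delta/\omega$ is bounded, then $t=0$ and $\ve z=\ve e_m$. The space $V_m^\perp$ is spanned by the boundedly many vectors $\ve e_k$, $\F\ve e_k$ with $|k|>m$. These are asymptotically orthonormal and asymptotically orthogonal to $\ve e_m$, so \eqref{proj} holds.

If $\delta/\omega\to\infty$, write $2J/(\omega\delta)$ in the basis $\ve e_m,\ve e_{m-1},\dots,\ve e_{-m}$. It converges entrywise to the Jacobi matrix with diagonal entries $2j+1$ and off-diagonal entries $j+1$, $j\ge0$. This matrix has spectral measure $e^{-y}\dd y$ on $(0,\infty)$ and orthonormal polynomials $(-1)^j\mathsf L_j$. It is essentially self-adjoint on finite sequences by Carleman's criterion, so the convergence holds in the strong resolvent sense. Also $2\lambda_*/(\omega\delta)\to t$, and the limit matrix has no eigenvalues. Hence the spectral projections onto $V_m$, described by \eqref{CY}, converge strongly \cite[Section VIII.7]{RS}. Thus $(p(m-j))_{j\ge0}$ converges in $\ell^2$ to the sequence
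$$
(-1)^j\int_t^\infty\mathsf L_j(y)e^{-y}\,\dd y=(-1)^je^{-t}\big(\mathsf L_j(t)-\mathsf L_{j-1}(t)\big),
$$
which proves \eqref{proj}.

Since $\|\ve p\|^2=p(m)\to e^{-t}$, we get $\|\ve z\|\to1$. Let $\Pi:=\frac14\sum_{j=0}^3(\ii^n\F)^j$ be the projection onto the eigenspace of $\bphi_n$. Then $\Pi\ve p=\phi_n(m)\bphi_n$. Approximating $\ve z$ by vectors supported on boundedly many sites next to $m$ shows that $\langle\F^j\ve z,\ve z\rangle\to0$ for $j=1,2,3$. So $\|\Pi\ve z\|\to\frac12$, and both assertions follow from \eqref{proj}.
\end{proof}

\subsection{The uniform error}

Put $\mu:=2n+1$ and $\varpi(X):=(|\mu-X^2|+\mu^{1/3})^{1/2}$. We use the following standard consequences of the uniform Airy asymptotics of Hermite functions \cite{Olver59}; see also \cite{KT}.
\begin{itemize}
\item[(H1)] The quantity $\varpi\psi_n^2+\varpi^{-1}(\psi_n')^2$ is $\lesssim1$ on $\mathbb R$ and $\gtrsim1$ for $|X|\le\sqrt\mu$. For $|X|\ge2\sqrt\mu$ we have $|\psi_n'(X)|\lesssim e^{-\kappa_0X^2}$, with an absolute constant $\kappa_0>0$.
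\item[(H2)] The function $\psi_n$ is positive and decreasing on $[\sqrt\mu,\infty)$. As $n\to\infty$, we have $\mu^{1/12}\psi_n(\sqrt\mu+t\mu^{-1/6})\to2^{1/3}\Ai(2^{1/3}t)$ locally uniformly in $t$.
\end{itemize}
For small $n$ we need an approximation with an explicit error term.

\begin{lemma}\label{lem_small}
Let $n\le N^{5/8}$. Put $\alpha:=\omega\mu+\omega^2\mu^3=o(1)$ and $\Delta(X):=\omega X(2X^2-\mu)/48$. Then
$$
\max_{k\in I_N}\big|\epsilon^{-1/2}\phi_n(k)-\psi_n(\epsilon k+\Delta(\epsilon k))\big|\lesssim\alpha\mu^{-1/12}.
$$
\end{lemma}

\begin{proof}
We may assume that $n$ is constant or tends to infinity. Note that $\eta\asymp\omega\mu$, $\omega\eta+\eta^3\asymp\omega\alpha$ and $c=-\eta+O(\eta^3)$. For $0\le l\le d$ put
$$
r^2:=\omega(2l+1),\qquad y(x):=x+\frac{x(2x^2-r^2)}{48},\qquad F(x):=\epsilon^{1/2}\psi_l(y(x)/\epsilon),\qquad\mathcal D:=\omega\frac{\dd}{\dd x}.
$$
We have $y'\ge\frac12$ and $|x|\le2|y|$ on $\mathbb R$. The ladder relations for Hermite functions and the chain rule give $\omega^{-1}\int|x^i\mathcal D^jF|^2\dd x\lesssim\eta^{i+j}$ for fixed $i,j$. By the Sobolev inequality on intervals of length $2\omega$,
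\begin{equation}\label{moments}
\sum_{k\in\mathbb Z}\ \sup_{|x-\omega k|\le\omega}|x^i\mathcal D^jF(x)|^2\lesssim\eta^{i+j}.
\end{equation}

Let $\ve f_l$ be the vector with entries $F(\omega k)$ for $|k|\le m$ and zero elsewhere. By \eqref{moments} the omitted samples have norm $O(\eta^3)$. The trapezoidal rule for $F^2$ has error $\lesssim\omega^{-1}\int|\mathcal D^2(F^2)|\lesssim\eta$, and $y'=1+O(\eta+x^2)$. Hence $\|\ve f_l\|=1+O(\eta)$.

Put $p:=(y')^2(r^2-y^2)$. Hermite's equation gives $\mathcal D^2F=-pF+O(\omega\eta)$ and $\mathcal D^4F=p^2F+O(\omega\eta)$, where the errors are measured in the Euclidean norm of the samples. By Taylor's formula and \eqref{moments},
$$
J\ve f_l=b(x)\big(1-c-p/2+p^2/24\big)\ve f_l+O(\omega\eta+\eta^3).
$$
Count $x$ and $r$ with degree one and $c$ with degree two. Modulo terms of degree at least six, $x^2+p=r^2+x^2p/3-r^4/24$, and the factor in front of $\ve f_l$ equals
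$$
(1-c)^2-\tfrac12(1-c)(x^2+p)+\tfrac1{24}(x^2+p)^2+\tfrac16x^2p=(1-c-r^2/4)^2 .
$$
Since $1-c-r^2/4=1+c+\omega\nu_l/2+O(\eta^3)$, we conclude from \eqref{moments} that
$$
\|(J-\tilde\lambda_l)\ve f_l\|\lesssim\omega\alpha,\qquad\tilde\lambda_l:=(1+c+\omega\nu_l/2)^2,\qquad0\le l\le d .
$$
The $d+1$ numbers $\tilde\lambda_l$ exceed $\lambda_*+\omega/3$ and are at least $\omega/2$ apart. By \eqref{CY} and the spectral theorem,
\begin{equation}\label{quasi}
\lambda_l=\tilde\lambda_l+O(\omega\alpha),\qquad\|\ve f_l\mp\ve g_l\|\lesssim\alpha
\end{equation}
for a suitable choice of sign. Since $|\lambda_n-\lc|\lesssim\omega$, we also have $\|(J-\lc)(\ve f_n\mp\ve g_n)\|\lesssim\omega\alpha$. Lemma \ref{lem_sup} gives $\max|f_n\mp g_n|\lesssim\alpha M$.

To find the sign we look at $k_0$. By \eqref{quasi}, $P_{\lambda_n}>0$ for $x\ge x_0$, so $g_n(k_0)>0$ by \eqref{positive}. From \eqref{params}, $x_0^2=8\eta-\frac83\eta^2+O(\eta^3)$, and therefore $y(\omega k_0)^2/\omega=\mu+2\nu_n+o(1)\in[\mu,\mu+8]$. So $f_n(k_0)\gtrsim M$ by (H2), and the upper sign is the correct one.

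Finally, \eqref{quasi} shows that Lemma \ref{lem_weights}(a) applies. With Lemma \ref{lem_sup} it gives $\max|\phi_n-g_n|\lesssim\eta M$. For $|k|>m$ we have $|F(\omega k)|\lesssim\eta^3\lesssim\alpha M$. The lemma now follows from \eqref{scales}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_error}]
After passing to a subsequence, we are in one of three cases.

\medskip\noindent\emph{Case 1: $(N-n)/N^{2/3}$ has a finite limit.} The claimed order is $N^{1/4}\asymp\epsilon^{-1/2}$. The upper bound follows from $|\phi_n|\le1$, and the lower bound from Theorem \ref{thm_shape}(ii) at $k=m$.

\medskip\noindent\emph{Case 2: $n>N^{5/8}$ and $(N-n)/N^{2/3}\to\infty$.} Here $\Lambda\to\infty$ and $\delta\asymp(N-n)/N$. By \eqref{scales} the claimed order is $\epsilon^{-1/2}M\gtrsim n^{-1/12}$. The upper bound follows from Lemmas \ref{lem_sup} and \ref{lem_weights}(b) and from (H1).

For the lower bound, note that all terms of \eqref{expansion} are positive at $k_0$. By Lemmas \ref{lem_eig}(c) and \ref{lem_weights}(b),
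$$
\phi_n(k_0)\gtrsim\delta^{1/2}M\sum_{j\le1/\delta}a_j\gtrsim M .
$$
We show that $\psi_n$ is much smaller at this point. With $t=x_0/4\le\pi/4$,
$$
\tan(\eta/2)-\tan(t^2)=\tan^2t-\tan(t^2)\ge\tfrac23t^4-\tfrac12t^6\ge\tfrac13t^4 .
$$
Hence $8\eta-x_0^2\gtrsim\eta^2$, and $\mu-(\epsilon k_0)^2=(8\eta-x_0^2)/\omega+O(1)\gtrsim n^2/N$. By (H1), $|\psi_n(\epsilon k_0)|\lesssim(N/n^2)^{1/4}=o(n^{-1/12})$. This proves the lower bound.

\medskip\noindent\emph{Case 3: $n\le N^{5/8}$.} Put $\beta:=\omega\mu^{3/2}$. The claimed order is
$$
B:=\min\big(\beta\mu^{1/4},\ \beta^{1/2},\ \mu^{-1/12}\big).
$$
The ratios of $\alpha\mu^{-1/12}$ to these three quantities are $\mu^{-5/6}+\omega\mu^{7/6}$, $\omega^{1/2}\mu^{1/6}+\omega^{3/2}\mu^{13/6}$ and $\alpha$. So the error in Lemma \ref{lem_small} is $O(B)$, and it is $o(B)$ if $n\to\infty$. It remains to study
$$
U(X):=|\psi_n(X+\Delta(X))-\psi_n(X)|,\qquad X\in\epsilon I_N .
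$$

\emph{Upper bound.} If $|X|\ge2\sqrt\mu$, then $\Delta(X)$ has the sign of $X$, and $U\lesssim\omega\lesssim B$ by (H1). If $|X|\le2\sqrt\mu$, then $|\Delta|\lesssim\beta$, and (H1) gives $U\lesssim\min(\beta\mu^{1/4},\mu^{-1/12})$. This suffices unless $\beta\le\mu^{-1/6}$. In that case $\varpi$ changes by a bounded factor between $X$ and $X+\Delta$, so $U\lesssim\min(\varpi^{-1/2},\beta\varpi^{1/2})\le\beta^{1/2}$.

\emph{Lower bound when $n\to\infty$ and $\beta\gtrsim\mu^{-1/6}$.} Let $X$ be the first lattice point to the right of $\sqrt\mu$. Then $X-\sqrt\mu=o(\mu^{-1/6})$ and $\Delta(X)\gtrsim\mu^{-1/6}$. So $U(X)\gtrsim\mu^{-1/12}$ by (H2).

\emph{Lower bound when $n\to\infty$ and $\beta=o(\mu^{-1/6})$.} Put $\varpi_*:=\kappa_1\min(\mu^{1/2},1/\beta)$, with a small constant $\kappa_1$. Then $\varpi_*/\mu^{1/6}\to\infty$. On the interval $\{X>0:\varpi_*^2\le\mu-X^2\le2\varpi_*^2\}$ we have $\varpi\asymp\varpi_*$ and $\Delta\asymp\beta$. Its length is much larger than $1/\varpi_*$, so by Sturm comparison its middle third contains a zero $X_*$ of $\psi_n$. By (H1), $|\psi_n'|\gtrsim\varpi_*^{1/2}$ for $|X-X_*|\le\kappa_2/\varpi_*$, where $\kappa_2>0$ does not depend on $\kappa_1$.

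Let $X$ be the lattice point nearest to $X_*$. Since $\epsilon\varpi_*\to0$ and $\beta\le\kappa_1/\varpi_*$, both $X$ and $X+\Delta(X)$ lie in this neighbourhood if $\kappa_1$ is small enough. Hence $U(X)\gtrsim\beta\varpi_*^{1/2}\gtrsim B$.

\emph{Lower bound for constant $n$.} Here $B\asymp\omega$. Let $\Psi_l(k):=\epsilon^{1/2}\psi_l(\epsilon k)$ for $|k|\le m$, and zero elsewhere. By \eqref{quasi}, $\ve g_l=\pm\bPsi_l+o(1)$ for $l\le n$. Taylor's formula and \eqref{quasi} give
$$
(J-\lambda_n)\bPsi_{n+4}=-4\omega(1+O(\omega))\bPsi_{n+4}+\omega^2\ve h+O(\omega^3).
$$
Here $\ve h$ samples, in the same way, the function $\mathcal W\psi_{n+4}$, where
$$
\mathcal W=\tfrac1{24}(X^4+\partial_X^4)-\tfrac14X^2\partial_X^2+(\text{terms of degree at most two in }X,\partial_X).
$$
The ladder relations give $\langle\mathcal W\psi_{n+4},\psi_n\rangle=-\frac1{24}\sqrt{(n+4)!/n!}\ne0$. Pairing the expansion with $\ve g_n$ annihilates its left side, so $|\langle\ve g_n,\bPsi_{n+4}\rangle|\asymp\omega$.

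By Lemma \ref{lem_weights}(a), $\bphi_n-\ve g_n$ is a combination of the $\ve g_l$, $l\le n$, with coefficients $O(\omega)$. So its inner product with $\bPsi_{n+4}$ is $o(\omega)$. By Poisson summation, $\langle\bPsi_n,\bPsi_{n+4}\rangle=o(\omega)$ as well. Therefore
$$
\omega\lesssim|\langle\bphi_n-\bPsi_n,\bPsi_{n+4}\rangle|\le\E_N(n)\,\epsilon\sum_k|\psi_{n+4}(\epsilon k)|\lesssim\E_N(n),
$$
which completes the proof.
\end{proof}

\end{document}
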